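\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\rAM}{r_{\scriptscriptstyle\rm AM}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
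\title{\small\bf CONNECTION MAPS AND ALEKSEEV-MEINRENKEN DYNAMICAL r-MATRICES FOR ARBITRARY QUASITRIANGULAR STRUCTURES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Enriquez, Etingof and Marshall linearized dual Poisson Lie groups by means of a formal gauge transformation from a classical $r$-matrix $r$ to the Alekseev-Meinrenken dynamical $r$-matrix. Xu showed that for the standard $r$-matrix of a reductive Lie algebra $\g$, the connection map of an irregular differential equation is such a gauge transformation. In this paper, we remove the assumption that $r$ is standard. For every $r$-matrix on $\g$ with nondegenerate symmetric part, we give a closed formula for a gauge transformation in terms of the connection and Stokes matrices. It is holomorphic on the whole domain of the dynamical $r$-matrix, and the associated Poisson map $\g^*\to G^*$ is entire. We then treat all finite dimensional quasitriangular Lie bialgebras, where a Fuchsian equation provides a gauge transformation that continues analytically outside a hypersurface. A four dimensional example shows that our global theorem fails without reductivity.
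\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}
Let $(\g,r)$ be a finite dimensional complex quasitriangular Lie bialgebra. Thus $r\in\g\otimes\g$ solves the classical Yang-Baxter equation and $t=r+r^{2,1}$ is invariant. The dynamical $r$-matrix of Alekseev and Meinrenken \cite{AM} is
\[
\rAM(x)=(\id\otimes\phi(\ad_{x^\vee}))(t),\qquad x^\vee=(x\otimes\id)(t),\qquad \phi(z)=\tfrac12\coth\tfrac z2-\tfrac1z .
\]
It is holomorphic on the set $\g^*_\nr$ of {\em non-resonant} $x\in\g^*$, for which $\ad_{x^\vee}$ has no eigenvalue in $2\pi i\mathbb Z\setminus\{0\}$. Let $G$ and $G^*$ be the simply connected groups of $\g$ and $\g^*$. The Lie algebra morphisms $L(x)=(x\otimes\id)(r)$ and $R(x)=-(x\otimes\id)(r^{2,1})$ integrate to group morphisms $L,R:G^*\to G$.

In their work on the Ginzburg-Weinstein theorem \cite{GW}, Enriquez, Etingof and Marshall \cite{EEM} studied the {\em gauge equation} for a map $g:\g^*\to G$,
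\begin{equation}\label{gauge}
\begin{split}
g_1^{-1}d_2(g_1)-g_2^{-1}d_1(g_2)&+(\otimes^2\Ad_g)^{-1}r_0\\
&-\langle\id\otimes\id\otimes x,[g_1^{-1}d_3(g_1),g_2^{-1}d_3(g_2)]\rangle=\rAM .
\end{split}
\end{equation}
Here $r_0=\frac12(r-r^{2,1})$, and $g_i^{-1}d_j(g_i)$ is the tensor $\sum_k g^{-1}\partial_{e^k}g\otimes e_k$ placed in the slots $i,j$, for dual bases $e_k,e^k$ of $\g,\g^*$.\footnote{The bracket term is printed with a plus sign in \cite{EEM,Xu}. With the usual conventions for $g^{-1}dg$ and the bracket, the derivation of the equation from the twist equation in \cite{EEM} gives the minus sign; see also Remark \ref{sign}. We reprove the theorem of \cite{Xu} in this normalization.}
They proved that formal solutions exist. For $t$ nondegenerate, they showed that each solution defines a formal Poisson isomorphism $\nu:\g^*\to G^*$ through the {\em monodromy relation}
\begin{equation}\label{mon}
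g(x)\,e^{x^\vee}g(x)^{-1}=L(\nu(x))\,R(\nu(x))^{-1}.
\end{equation}
Alekseev and Meinrenken \cite{AM2} later obtained germs of linearizations for all coboundary Lie bialgebras by the Moser method.

As far as we know, global solutions have been constructed only for the standard $r$-matrix of a reductive Lie algebra. They come from the connection
\begin{equation}\label{nabla}
\nabla=d-\Big(\frac{A_0}{z^2}+\frac{1}{2\pi i}\frac{x^\vee}{z}\Big)dz,
\end{equation}
where $A_0$ is a regular element of a Cartan subalgebra $\ft$. Boalch \cite{Boalch1,BoalchG} proved that its Stokes matrices $S_\pm(x)$ define an entire Poisson map $\g^*\to G^*$. Xu \cite{Xu} proved that its connection map $C:\g^*_\nr\to G$ solves the gauge equation. Toledano Laredo and Xu \cite{TLXu} then identified $C$ with the semiclassical limit of a Drinfeld twist, again for the standard $r$-matrix. The purpose of this paper is to treat all $r$.

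\subsection*{The gauge equation as a monodromy relation}
Suppose that $t$ is nondegenerate. The group of holomorphic maps from an open set $U\subset\g^*_\nr$ to $G$ has a central extension by the $2$-forms on $U$. \v Severa \cite{Severa} used this extension to compute symplectic forms on moduli spaces of flat connections. Each factor in \eqref{mon} has a preferred lift to it. Our basic tool, Theorem \ref{criterion}, says that if $(g,\nu)$ satisfies \eqref{mon}, then $g$ solves \eqref{gauge} exactly when \eqref{mon} holds for the lifts.

\subsection*{Gauge transformations for all factorizable $r$-matrices}
The main result is the following.

\begin{thm}\label{main}
Let $\g$ be reductive and let $r$ be any classical $r$-matrix on $\g$ with $t$ nondegenerate. Then there are a holomorphic solution $g:\g^*_\nr\to G$ of \eqref{gauge} and an entire Poisson map $\nu:\g^*\to G^*$ which satisfy \eqref{mon}. Moreover $g(0)=1$, $\nu(0)=1$, and $\nu$ is locally biholomorphic on $\g^*_\nr$.
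\end{thm}

The domain of $g$ cannot be enlarged, because $\rAM$ is unbounded near every resonant point. The solution is explicit. For a Belavin-Drinfeld $r$-matrix \cite{BD} it reads
\begin{equation}\label{introformula}
g=\cdots\tau^3(s)\,\tau^2(s)\,\tau(s)\cdot a\cdot C,\qquad s=aS_-a^{-1},\qquad a=\exp\big(\tfrac12(x\otimes\id)(r_0^\ft)\big).
\end{equation}
Here $r_0^\ft$ is the component of $r_0$ in $\wedge^2\ft$, and $\tau$ is the endomorphism of the unipotent group $N_-$ defined by the Belavin-Drinfeld triple. The product is finite. For the standard $r$-matrix $a$ and $\tau$ are trivial, and we recover the theorems of Xu and Boalch.

The product of iterates of $\tau$ has appeared before. Gekhtman and Voloshyn \cite{GV} showed that conjugation by such a product is a birational Poisson map between the dual Poisson structures on $G$ of the trivial and of an arbitrary triple, with the same Cartan part. A similar product occurs in the twist of Etingof, Schedler and Schiffmann \cite{ESS}. For Belavin-Drinfeld $r$-matrices, our $\nu$ is essentially Boalch's map followed by a torus twist and by the map of \cite{GV}. The gauge equation is stronger than the Poisson property of $\nu$, which only detects the image of \eqref{gauge} under $\ad_{x^\vee}\otimes\ad_{x^\vee}$.

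\subsection*{Arbitrary quasitriangular Lie bialgebras}
It is natural to ask whether Theorem \ref{main} holds without reductivity. It does not.

\begin{thm}\label{counter}
There is a four dimensional solvable $(\g,r)$, with $t$ nondegenerate, for which no holomorphic maps $g:\g^*_\nr\to G$ and $\nu:\g^*_\nr\to G^*$ satisfy \eqref{mon}.
\end{thm}

If further singularities are allowed, however, connection matrices solve the gauge equation with no hypothesis on $\g$ or $t$.

\begin{thm}\label{general}
For every finite dimensional complex quasitriangular Lie bialgebra, equation \eqref{gauge} has a holomorphic solution near $0$ with $g(0)=1$, given by a connection matrix of a Fuchsian equation with three poles. It continues analytically along every path in the complement of a closed analytic hypersurface $Z\subset\g^*$ (possibly empty) with $0\notin Z$.
\end{thm}

The formula is \eqref{fuchsformula}. It is modelled on the way Etingof and Kazhdan \cite{EK} build a twist from an associator. Theorem \ref{counter} concerns the pair $(g,\nu)$. Outside the setting of Theorem \ref{main}, we do not know whether \eqref{gauge} by itself always has a holomorphic solution on all of $\g^*_\nr$.

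\medskip
The paper is organised as follows. Section 2 introduces the central extension and states the criterion. Section 3 recalls the Stokes data, puts $r$ in a normal form and defines $g$ and $\nu$. Section 4 computes monodromy in the central extension and proves Theorem \ref{main}. Section 5 proves Theorems \ref{general} and \ref{counter}. The Appendix contains the proof of the criterion.

\section{Gauge transformations of $r$-matrices and a central extension}
In Section \ref{sec21} we fix notation for factorizable Lie bialgebras. In Section \ref{sec22} we define the central extension and reformulate \eqref{gauge}. Throughout this section $t$ is nondegenerate, but $\g$ need not be reductive.

\subsection{Factorizable Lie bialgebras}\label{sec21}
We identify $\g^*$ with $\g$ by $x\mapsto x^\vee$, and write $(\ ,\ )$ for the corresponding invariant form and ${}^T$ for transposition. Then
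\[
L=\rho+\tfrac12,\qquad R=\rho-\tfrac12,\qquad\text{where }\rho(x)=(x\otimes\id)(r_0),\quad \rho^T=-\rho .
\]
Hence $L^T=-R$ and $(Lv,Lw)=(Rv,Rw)$. Since $L-R=1$, the bracket of $\g^*$ is $[v,w]_*=[Lv,Lw]-[Rv,Rw]$. We write $\exp_*$ for the exponential map of $G^*$.

The group $G^*$ acts on $G$ by $\xi\cdot M=L(\xi)MR(\xi)^{-1}$. In the right trivialization, the infinitesimal action at $M$ is $L-\Ad_MR$. So
\[
\Omega=\{M\in G\mid\det(L-\Ad_MR)\ne0\}
\]
is the union of the open orbits. It contains $1$, and it is connected, being the complement of a proper analytic subset. Therefore it is a single orbit, and $\xi\mapsto L(\xi)R(\xi)^{-1}$ is a covering $G^*\to\Omega$.

This covering intertwines the dressing action with conjugation \cite{STS}. Explicitly, the Poisson tensor of $G^*$ at $\xi$, right translated to $1$ and written as an operator, is
\begin{equation}\label{Pi}
\Pi(\xi)=(L-\Ad_MR)^{-1}(1-\Ad_M),\qquad M=L(\xi)R(\xi)^{-1}.
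\end{equation}
Its linearization $-\ad_x$ is the Kirillov-Kostant-Souriau tensor of $\g^*$.

\subsection{The central extension}\label{sec22}
Let $U\subset\g$ be open. All maps and forms on $U$ are holomorphic, and $d$ is the differential in $x\in U$. For $\g$-valued $1$-forms $\alpha,\beta$ define a scalar $2$-form by
\[
(\alpha\wedge\beta)(v,w)=(\alpha(v),\beta(w))-(\alpha(w),\beta(v)).
\]
Note that $\alpha\wedge\beta=-\beta\wedge\alpha$. For $p,q:U\to G$ put
\[
c(p,q)=\tfrac12\,p^{-1}dp\wedge dq\,q^{-1}.
\]
By invariance of the form, $c$ is a group $2$-cocycle. So the pairs $(p,\omega)$, with $p:U\to G$ and $\omega$ a $2$-form on $U$, form a group $\wh G(U)$ under
\[
(p,\omega)(q,\omega')=(pq,\ \omega+\omega'+c(p,q));
\]
compare \cite{Severa} and the fusion product of \cite{AMM}. The elements $(1,\omega)$ are central, so conjugation by $(p,\omega)$ depends only on $p$. We set $\wh p=(p,0)$; then $\wh p^{\,-1}=\wh{p^{-1}}$. For $y:U\to\g$ we set
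\[
\Exp(y)=\Big(e^y,\ \tfrac12\int_0^1dy\wedge d(e^{sy})e^{-sy}\,ds\Big).
\]

\begin{lem}\label{LR}
For $\xi,\eta:U\to G^*$ we have $c(L(\xi),L(\eta))=c(R(\xi),R(\eta))$. For $y:U\to\g$, the elements $\Exp(Ly)$ and $\Exp(Ry)$ have the same $2$-form.
\end{lem}
\pf Both statements follow from $L\alpha\wedge L\beta=R\alpha\wedge R\beta$, because $L$ and $R$ are group morphisms. \qed

\begin{thm}\label{criterion}
Let $U\subset\g^*_\nr$ be open, and let $g:U\to G$ and $\nu:U\to G^*$ satisfy \eqref{mon}. Then $g$ solves \eqref{gauge} if and only if
\begin{equation}\label{lifted}
\wh g\ \Exp(x)\ \wh g^{\,-1}=\wh{L(\nu)}\ \wh{R(\nu)}^{-1}\quad\text{in }\wh G(U).
\end{equation}
In that case $\nu$ is a locally biholomorphic Poisson map.
\end{thm}
\pf See the Appendix.

\section{Gauge transformations via Stokes phenomenon}
In Section \ref{sec31} we recall the monodromy data of $\nabla$. In Section \ref{sec32} we show that every $r$ can be assumed compatible with a triangular decomposition. In Section \ref{sec33} we state the explicit form of the main theorem. Here $\g$ is reductive and $t$ is nondegenerate.

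\subsection{Canonical solutions, Stokes matrices and connection maps}\label{sec31}
Fix a regular $A_0\in\ft$ and $\vartheta\in\mathbb R$ such that $e^{-i\vartheta}\alpha(A_0)\notin\mathbb R$ for every root $\alpha$. Call $\alpha$ positive if ${\rm Im}(e^{-i\vartheta}\alpha(A_0))>0$. This gives a triangular decomposition $\g=\n_-\oplus\ft\oplus\n_+$, and every triangular decomposition arises in this way. Let $N_\pm$, $T$ and $B_\pm=TN_\pm$ be the corresponding subgroups. Let $\delta=\delta(x)$ be the $\ft$-component of $x$. On the universal cover of $\CC^*$ put
\[
E=e^{-A_0/z}z^{\delta/2\pi i}.
\]
We use the following classical result. See \cite{BJL,Boalch1,BoalchG}, and \cite{Sibuya} for the dependence on parameters.

\begin{thm}\label{stokes}
For each $j\in\mathbb Z$ there is a unique solution $F_j=H_jE$ of $\nabla F=0$ with $H_j=1+O(z)$ as $z\to0$ in $|\arg z-\vartheta-j\pi|\le\pi/2$. It is holomorphic in $x\in\g$, and the estimate is locally uniform in $x$. The Stokes matrices $S_+=F_1^{-1}F_0$ and $S_-=F_0^{-1}F_{-1}$ lie in $N_+$ and $N_-$ respectively.
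\end{thm}

Uniqueness gives $H_1(ze^{2\pi i})=H_{-1}(z)$, and Cauchy's estimates give $dH_j=O(z)$.

We also use the usual normal form at a simple pole, valid for any complex Lie group. If an equation has a simple pole at $\zeta=0$ with residue $y/2\pi i$ and $y$ is non-resonant, then it has a unique solution $H(\zeta)\zeta^{y/2\pi i}$ with $H$ holomorphic and $H(0)=1$. This solution depends holomorphically on parameters. For $x\in\g^*_\nr$ we thus have the solution $F_\infty=H_\infty z^{x/2\pi i}$ of $\nabla F=0$ with $H_\infty(\infty)=1$. The {\em connection map} is
\[
C=F_0^{-1}F_\infty:\ \g^*_\nr\to G .
\]
At $x=0$ all these solutions equal $e^{-A_0/z}$, so $C(0)=S_\pm(0)=1$.

\subsection{Adapted $r$-matrices}\label{sec32}
\begin{defi}
The $r$-matrix $r$ is adapted to $\g=\n_-\oplus\ft\oplus\n_+$ if $L$ preserves the three summands, $R$ is nilpotent on $\n_-$, and $L$ is nilpotent on $\n_+$.
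\end{defi}

The standard $r$-matrix is the case $R\n_-=L\n_+=\rho\ft=0$. For simple $\g$, every $r$ is adapted to some decomposition \cite{BD}. For reductive $\g$ there are further $r$-matrices (see \cite{Delorme}), such as that of the double of a simple Lie bialgebra. The next two statements deal with all of them.

On each simple ideal $\g_j$, the form $(\ ,\ )$ is $k_j\ne0$ times the Killing form. We call $t$ {\em one-sided} if all $k_j$ lie strictly on one side of a real line through $0\in\CC$.

\begin{lem}\label{flip}
It suffices to prove Theorem \ref{main} for one-sided $t$.
\end{lem}
\pf Choose a real line through $0$ that avoids all $k_j$. Let $\g''$ be the sum of the $\g_j$ with $k_j$ on a chosen side of it, and let $\g'$ be its orthogonal complement. Write $t=t'+t''$ and $G=G'\times G''$ accordingly, and put $\wt r=r_0+\frac12(t'-t'')$. Let ${\rm CYB}$ denote the left hand side of the classical Yang-Baxter equation. By invariance of $t'$ and $t''$,
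\[
{\rm CYB}\big(r_0+\tfrac12(t'\pm t'')\big)={\rm CYB}(r_0)+\tfrac14{\rm CYB}(t')+\tfrac14{\rm CYB}(t'').
\]
So $\wt r$ is a classical $r$-matrix, and $t'-t''$ is one-sided.

The cobracket depends only on $r_0$, so $r$ and $\wt r$ have the same Poisson Lie group $G^*$. They have the same set $\g^*_\nr$ and, since $\phi$ is odd, the same function $\rAM$ on $\g^*$. Hence they have the same gauge equation. Finally, passing from $r$ to $\wt r$ exchanges the $G''$-components of $L$ and $R$ and changes the sign of the $\g''$-component of $x^\vee$. This inverts the $G''$-component of both sides of \eqref{mon}, so \eqref{mon} is also unchanged. \qed

\medskip
The following proof uses the Cayley transform, as in \cite{BD}.

\begin{pro}\label{adapted}
If $t$ is one-sided, then $r$ is adapted to some triangular decomposition.
\end{pro}
\pf First, every isotropic subalgebra of $\g$ is solvable. Otherwise it would contain an $\mathfrak{sl}_2$-triple, with semisimple element $h=\sum h_j$, $h_j\in\g_j$. The eigenvalues of $\ad_h$ are integers, not all zero, so $(h,h)=\sum k_j\,{\rm tr}(\ad_{h_j}^2)\neq0$.

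Next, $\fl_n=\{(L^nv,R^nv)\mid v\in\g\}$ is a subalgebra of $\g\oplus\g$ for all $n\ge1$. This holds for $n=1$ because $L,R$ are morphisms. Since $R^n$ and $L$ are coprime polynomials in $L$, the equation $R^nv=Lv'$ holds exactly when $v=Lw$ and $v'=R^nw$ for some $w$. So $\fl_{n+1}$ is the composite of the linear relations $\fl_n$ and $\fl_1$, and the claim follows by induction.

Take $n\ge\dim\g$. Then $\fs_-={\rm im}\,L^n$ is a subalgebra on which $L$ is invertible, and $\fs_-^\perp=\ker R^n\subset\fs_-$. The operator $\tau_-=RL^{-1}$ on $\fs_-$ has graph $\fl_1\cap(\fs_-\oplus\fs_-)$, so it is a Lie algebra endomorphism. The ideal $\ker\tau_-^n=\fs_-^\perp$ is isotropic, hence solvable. On $\fs_-/\fs_-^\perp$ the map $\tau_-$ induces an automorphism, and $1$ is not an eigenvalue because $1-\tau_-=L^{-1}$. Every automorphism of a nonzero semisimple Lie algebra has the eigenvalue $1$ \cite{BM}. So $\fs_-/\fs_-^\perp$ equals its radical, and $\fs_-$ is solvable. The same argument applies to $\fs_+={\rm im}\,R^n$ and $\tau_+=LR^{-1}$, with $\fs_+^\perp=\ker L^n$ and $1-\tau_+=-R^{-1}$.

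Choose Borel subalgebras $\fb_\pm\supset\fs_\pm$. Since $\fs_-+\fs_+=\g$, they are opposite, and they define a triangular decomposition. We have
\[
\n_\pm=\fb_\pm^\perp\subset\fs_\pm^\perp\subset\fs_\pm\subset\fb_\pm .
\]
In particular $R^n\n_-=L^n\n_+=0$, and $\fs_\pm=(\ft\cap\fs_\pm)\oplus\n_\pm$. If a root $\alpha$ vanished on $\ft\cap\fs_\pm$, its coroot would lie in $\ft\cap\fs_\pm^\perp\subset\ft\cap\fs_\pm$. This is impossible, since $\alpha$ takes the value $2$ on its coroot. Hence $[\fs_\pm,\fs_\pm]=\n_\pm$. It follows that $\n_\pm$ is stable under $\tau_\pm$, hence under $(1-\tau_\pm)^{-1}$, hence under $L$ and $R$. Then $\ft=(\n_-+\n_+)^\perp$ is stable under $L=-R^T$. \qed

\subsection{The gauge transformation and the linearization of $G^*$}\label{sec33}
Let $r$ be adapted to the decomposition defined by $(A_0,\vartheta)$. Then $\n_\pm$ are subalgebras for $[\ ,\ ]_*$, the operator $L$ is invertible on $\n_-$, and $R$ is invertible on $\n_+$. The two inverses integrate to morphisms $j_\pm:N_\pm\to G^*$ with
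\[
L\circ j_-=\id,\qquad R\circ j_-=\tau_-,\qquad R\circ j_+=\id,\qquad L\circ j_+=\tau_+ .
\]
Here $\tau_\pm$ are the endomorphisms of $N_\pm$ integrating the nilpotent operators $LR^{-1}|_{\n_+}$ and $RL^{-1}|_{\n_-}$ respectively. Define entire maps on $\g$ by
\begin{gather*}
a=e^{\rho\delta/2},\qquad s_-=aS_-a^{-1},\qquad s_+=e^{-R\delta}aS_+a^{-1}e^{R\delta},\\
u_\pm=\cdots\tau_\pm^2(s_\pm)\,\tau_\pm(s_\pm)\,s_\pm .
\end{gather*}
The products are finite, and $u_\pm=\tau_\pm(u_\pm)s_\pm$.

\begin{thm}\label{explicit}
For any $(A_0,\vartheta)$ and any adapted $r$, the maps
\[
g=\tau_-(u_-)\,a\,C:\ \g^*_\nr\to G,\qquad \nu=j_-(u_-)\exp_*(\delta)\,j_+(u_+)^{-1}:\ \g^*\to G^*
\]
have all the properties stated in Theorem \ref{main}.
\end{thm}

The proof is given at the end of Section 4. Together with Lemma \ref{flip} and Proposition \ref{adapted}, this theorem implies Theorem \ref{main}. The formula for $g$ is \eqref{introformula} with $\tau=\tau_-$.

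\section{Monodromy in the central extension}
In Section \ref{sec41} we lift solutions of linear differential equations to $\wh G(U)$ and treat simple poles. Reductivity is not used there. In Section \ref{sec42} we treat the double pole of $\nabla$ and prove Theorem \ref{explicit}. These computations express the symplectic nature of monodromy maps (compare \cite{Boalch1,BK}), and we carry them out directly.

\subsection{Horizontal lifts}\label{sec41}
Let $F(z,x)$ be a holomorphic $G$-valued solution of $\partial_zF\,F^{-1}=\cA(z,x)$, with $x\in U$. A family $\wt F(z)=(F,\omega)$ in $\wh G(U)$ is a {\em horizontal lift} of $F$ if
\begin{equation}\label{hor}
\partial_z\omega-\tfrac12\,d\cA\wedge dF\,F^{-1}=0 .
\end{equation}
This notion does not depend on the coordinate $z$. Horizontal lifts exist over simply connected domains. They are unique up to adding a $2$-form independent of $z$.

\begin{lem}\label{lifts}
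{\rm (a)} The left hand side of \eqref{hor} does not change when $\wt F$ is multiplied on the right by an element of $\wh G(U)$ independent of $z$. Any two horizontal lifts of solutions of the same equation differ by such a factor.

{\rm (b)} The family $s\mapsto\Exp(sy)$ is a horizontal lift of $e^{sy}$, and it is a one-parameter subgroup.

{\rm (c)} Let $F=HE$, where $\partial_zE\,E^{-1}=\cB$, and let $\wt E$ be a horizontal lift of $E$. Then $(H,\lambda)\wt E$ is a horizontal lift of $F$ if and only if
\begin{equation}\label{lambda}
\partial_z\lambda=\tfrac12\,d\cA\wedge dH\,H^{-1}+\tfrac12\,d\cB\wedge H^{-1}dH .
\end{equation}
\end{lem}
\pf (a) Let $S$ be independent of $z$. From $\partial_z(F^{-1}dF)=\Ad_F^{-1}d\cA$ we get
\[
\partial_zc(F,S)=\tfrac12\,d\cA\wedge\Ad_F(dS\,S^{-1})=\tfrac12\,d\cA\wedge\big(d(FS)(FS)^{-1}-dF\,F^{-1}\big).
\]
This is the first claim. The second follows from it and from the uniqueness of lifts.

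(b) The $2$-form of $\Exp(sy)$ is $\frac12\int_0^sdy\wedge d(e^{s'y})e^{-s'y}ds'$, which satisfies \eqref{hor}. By (a), $\Exp((s+s_0)y)$ and $\Exp(sy)\Exp(s_0y)$ are both horizontal, and they agree at $s=0$.

(c) We test \eqref{hor} at a point $z_0$. By (a) we may assume $\wt E(z_0)=(1,0)$. Then at $z_0$ we have $dE=0$, $\partial_z(dE\,E^{-1})=d\cB$ and $dF\,F^{-1}=dH\,H^{-1}$. Also the $2$-form of $\wt E$ has vanishing derivative there. So the $2$-form of $(H,\lambda)\wt E$ has derivative $\partial_z\lambda+\frac12H^{-1}dH\wedge d\cB$ at $z_0$, and \eqref{hor} becomes \eqref{lambda}. \qed

\begin{lem}\label{simple}
Let $F=H\zeta^{y/2\pi i}$, where $y:U\to\g$, the map $H$ is holomorphic near $\{0\}\times U$, and $H|_{\zeta=0}=1$. Then a positive turn around $\zeta=0$ multiplies every horizontal lift of $F$ on the right by $\Exp(y)$.
\end{lem}
\pf Apply Lemma \ref{lifts}(c) with $\wt E=\Exp(\frac{\log\zeta}{2\pi i}y)$. The forms $d\cA$ and $d\cB$ have at most simple poles at $\zeta=0$, and $dH$ vanishes there. So the right hand side of \eqref{lambda} is holomorphic at $\zeta=0$, and $(H,\lambda)$ is single valued. Now use Lemma \ref{lifts}(b). \qed

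\subsection{The lifted monodromy relation of $\nabla$}\label{sec42}
We return to the notation of Section 3, with $U=\g^*_\nr$. Since $\n_\pm=\fb_\pm^\perp$, the value of $c$ on two maps to $B_+$, or on two maps to $B_-$, depends only on their projections to $T$. Hence
\begin{equation}\label{borel}
\wh n\,\wh{n'}=\wh{nn'},\qquad \wh h\,\wh n\,\wh h^{-1}=\wh{hnh^{-1}}\qquad\text{for }n,n':U\to N_\pm,\quad h:U\to T .
\end{equation}

\begin{pro}\label{liftedstokes}
We have $\wh C\ \Exp(x)\ \wh C^{-1}=\wh{S_-}\ \wh{e^\delta}\ \wh{S_+}$.
\end{pro}
\pf For $E=e^{-A_0/z}z^{\delta/2\pi i}$, the forms $d\cB$ and $dE\,E^{-1}$ are multiples of $d\delta$, and $d\delta\wedge d\delta=0$. So $\wh E$ is horizontal, and $\wh E(ze^{2\pi i})=\wh E(z)\,\wh{e^\delta}$.

Since $A_0$ does not depend on $x$, we have $d\cA=dx/2\pi iz$ and $d\cB=d\delta/2\pi iz$. For $H=H_j$, the right hand side of \eqref{lambda} is therefore bounded as $z\to0$ in the $j$-th half plane of Theorem \ref{stokes}. Let $\lambda_j=O(z)$ be its integral from $0$. Then $\wt F_j=(H_j,\lambda_j)\wh E$ is a horizontal lift of $F_j$, and $\wt F_1(ze^{2\pi i})=\wt F_{-1}(z)\,\wh{e^\delta}$.

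By Lemma \ref{lifts}(a), $\wt F_0=\wt F_1\cdot(S_+,\sigma)$ for a $2$-form $\sigma$ independent of $z$. By \eqref{borel},
\[
(H_1,\lambda_1)^{-1}(H_0,\lambda_0)=\wh E\,(S_+,\sigma)\,\wh E^{-1}=(ES_+E^{-1},\sigma).
\]
So $\sigma=\lambda_0-\lambda_1+c(H_1^{-1},H_0)$. This tends to $0$ along the ray $\arg z=\vartheta+\pi/2$, hence $\sigma=0$. In the same way $\wt F_{-1}=\wt F_0\,\wh{S_-}$. Therefore
\[
\wt F_0(ze^{2\pi i})=\wt F_1(ze^{2\pi i})\,\wh{S_+}=\wt F_0(z)\ \wh{S_-}\ \wh{e^\delta}\ \wh{S_+}.
\]
On the other hand, $\wt F_0\wh C$ is a horizontal lift of $F_\infty$. By Lemma \ref{simple} with $\zeta=1/z$ and $y=-x$, the same turn multiplies it by $\Exp(-x)^{-1}=\Exp(x)$. \qed

\medskip
\noindent{\bf The proof of Theorem \ref{explicit}.} Put $n=\tau_-(u_-)$. We have
\[
L(\nu)=u_-\,e^{L\delta}\,\tau_+(u_+)^{-1},\qquad R(\nu)=n\,e^{R\delta}\,u_+^{-1}.
\]
By Lemma \ref{LR}, lifting these two products factor by factor produces the same central term. Using $u_-=ns_-$, $\tau_+(u_+)^{-1}u_+=s_+$ and \eqref{borel}, we get
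\begin{align*}
\wh{L(\nu)}\ \wh{R(\nu)}^{-1}
&=\wh n\ \wh{s_-}\ \wh{e^{L\delta}}\ \wh{s_+}\ \wh{e^{-R\delta}}\ \wh n^{-1}\\
&=\wh n\,\wh a\ \wh{S_-}\,\Big(\wh a^{-1}\,\wh{e^{L\delta}}\ \wh{e^{-R\delta}}\,\wh a\Big)\,\wh{S_+}\ \wh a^{-1}\wh n^{-1}.
\end{align*}
The $2$-form of $\wh{e^{L\delta}}\,\wh{e^{-R\delta}}$ is $-\frac12L\,d\delta\wedge R\,d\delta=\frac12\rho\,d\delta\wedge d\delta$. The $2$-form of $\wh a\,\wh{e^\delta}\,\wh a^{-1}$ is $a^{-1}da\wedge d\delta=\frac12\rho\,d\delta\wedge d\delta$. So the term in parentheses equals $\wh{e^\delta}$. Proposition \ref{liftedstokes} now gives
\[
\wh{L(\nu)}\ \wh{R(\nu)}^{-1}=\wh n\,\wh a\,\wh C\ \Exp(x)\ \wh C^{-1}\wh a^{-1}\wh n^{-1}=\wh g\ \Exp(x)\ \wh g^{\,-1}.
\]
This is \eqref{lifted}, and it contains \eqref{mon}. By Theorem \ref{criterion}, $g$ solves \eqref{gauge}, and $\nu$ is Poisson and locally biholomorphic on $\g^*_\nr$. Since $\nu$ is entire and $\g^*_\nr$ is dense, $\nu$ is Poisson everywhere. The formulas give $g(0)=1$ and $\nu(0)=1$. \qed

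\section{Arbitrary quasitriangular Lie bialgebras}
In Section \ref{sec51} we replace $\nabla$ by a Fuchsian connection and prove Theorem \ref{general}. In Section \ref{sec52} we prove Theorem \ref{counter}.

\subsection{Fuchsian connection maps}\label{sec51}
{\bf The case of nondegenerate $t$.} Consider the connection
\[
d-\frac1{2\pi i}\Big(\frac{Lx}{z}-\frac{Rx}{z-1}\Big)dz .
\]
Let $Z_0$ be the set of $x$ for which one of $x$, $Lx$, $Rx$ is resonant. It is the zero set of an entire function that does not vanish at $0$. For $x\notin Z_0$ we have three solutions on the lower half plane,
\[
Y_0=H^{(0)}z^{Lx/2\pi i},\qquad Y_1=H^{(1)}(1-z)^{-Rx/2\pi i},\qquad Y_\infty=H^{(\infty)}z^{x/2\pi i}.
\]
Here $H^{(p)}$ is holomorphic and equal to $1$ at $z=p$, and we take principal branches. The map $\Psi=Y_0^{-1}Y_1$ is holomorphic on $\g\setminus Z_0$, and $\Psi(0)=1$. By Section \ref{sec21}, near $x=0$ there is a unique holomorphic $G^*$-valued map $u$ with $u(0)=1$ and $\Psi=L(u)R(u)^{-1}$. It singles out the solution
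\[
Y=Y_0L(u)=Y_1R(u).
\]

\begin{pro}\label{fuchs}
The maps
\begin{equation}\label{fuchsformula}
g=Y^{-1}Y_\infty,\qquad \nu=u^{-1}\exp_*(x)\,u
\end{equation}
satisfy \eqref{gauge} and \eqref{mon} near $0$, and $g(0)=1$. They continue analytically along every path in the complement of a closed analytic hypersurface $Z$ with $0\notin Z$.
\end{pro}
\pf Let $\wt Y$ be a horizontal lift of $Y$. By Lemmas \ref{lifts}(a) and \ref{simple}, its monodromies along the positive loops around $0$ and around $1$, reached from the lower half plane, are
\[
M_0=\wh{L(u)}^{-1}\Exp(Lx)\,\wh{L(u)},\qquad M_1=\wh{R(u)}^{-1}\Exp(Rx)^{-1}\,\wh{R(u)}.
\]
Its monodromy along a large positive circle is $\wh g\,\Exp(x)\,\wh g^{\,-1}$. That circle is homotopic to the loop around $1$ followed by the loop around $0$, so its monodromy is also $M_0M_1$. By Lemma \ref{LR}, $M_0=(L(\nu),\omega)$ and $M_1^{-1}=(R(\nu),\omega)$ with the same $\omega$. This proves \eqref{lifted}, and Theorem \ref{criterion} applies. At $x=0$ all the solutions equal $1$, so $g(0)=1$.

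In the adjoint representation, the Frobenius series of $H^{(0)}$ and $H^{(1)}$ depend meromorphically on $x\in\g$. Indeed, their coefficients are given by a recursion which is rational in $x$, and on a bounded set of $x$ only finitely many of its steps can be singular. Hence $\det(L-\Ad_\Psi R)$ is meromorphic on $\g$. It is holomorphic outside $Z_0$ and equal to $1$ at $0$. Let $Z$ be the union of $Z_0$ and its divisor of zeros. Then $\Psi$ maps $\g\setminus Z$ to $\Omega$. Since $G^*\to\Omega$ is a covering, $u$ continues along every path in $\g\setminus Z$, and so do $g$ and $\nu$. \qed

\medskip
\noindent{\bf The proof of Theorem \ref{general}.} Let $(\g,r)$ be arbitrary, and let $\mathfrak d=\g\oplus\g^*$ be its Drinfeld double. The canonical $r$-matrix $r_{\mathfrak d}=\sum e_k\otimes e^k$ has nondegenerate symmetric part. It is a standard consequence of the Yang-Baxter equation that the map $p:\mathfrak d\to\g$, equal to $\id$ on $\g$ and to $L$ on $\g^*$, is a Lie algebra morphism. It satisfies $(p\otimes p)r_{\mathfrak d}=r$. We also write $p$ for the corresponding group morphism.

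Let $g_{\mathfrak d}$ and $Z_{\mathfrak d}$ be given by Proposition \ref{fuchs} for $(\mathfrak d,r_{\mathfrak d})$, and put $g=p\circ g_{\mathfrak d}\circ p^*$. Apply $p\otimes p$ to the gauge equation for $g_{\mathfrak d}$ at the point $p^*x$. We have $p((p^*x)^\vee)=x^\vee$ and $\langle p^*x,[v,w]\rangle=\langle x,[pv,pw]\rangle$. So each term becomes the corresponding term of \eqref{gauge} for $g$ at $x$. We take $Z=(p^*)^{-1}(Z_{\mathfrak d})$, which does not contain $0$. \qed

\subsection{A solvable counterexample}\label{sec52}
Let $\g$ have the basis $\mathsf h,\mathsf e,\mathsf f,\mathsf c$, with $\mathsf c$ central and
\[
[\mathsf h,\mathsf e]=\mathsf e,\qquad[\mathsf h,\mathsf f]=-\mathsf f,\qquad[\mathsf e,\mathsf f]=\mathsf c .
\]
It carries the invariant form with $(\mathsf h,\mathsf c)=(\mathsf e,\mathsf f)=1$ and all other products of basis vectors zero. For $s\in\CC$, the space
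\[
\fa_s=\Ad_{\exp(s\mathsf f)}\,{\rm span}(\mathsf h,\mathsf e)={\rm span}(\mathsf h+s\mathsf f,\ \mathsf e-s\mathsf c)
\]
is a Lagrangian subalgebra, and $\g=\fa_0\oplus\fa_1$. Let $r$ be the $r$-matrix of this Manin triple, so that $L$ and $-R$ are the projections onto $\fa_0$ and $\fa_1$.

\medskip
\noindent{\bf The proof of Theorem \ref{counter}.} Suppose that $g$ and $\nu$ exist. The line $\CC\mathsf f$ lies in $\g^*_\nr$, because $\ad_{\mathsf f}$ is nilpotent. The group $G$ acts on ${\rm span}(\mathsf f,\mathsf c)/\CC\mathsf c$ by a character $\chi$. So for $x=s\mathsf f$,
\[
\Ad_{g(x)}x\equiv\mu(s)\,\mathsf f\pmod{\CC\mathsf c},\qquad \mu(s)=s\,\chi(g(s\mathsf f)).
\]
The function $\mu$ is entire and vanishes only at $0$.

By \eqref{mon}, the element $M=\exp(\Ad_{g(x)}x)$ lies in $\Omega$. The image of $L-\Ad_MR$ is contained in $\fa_0+\Ad_M\fa_1=\fa_0+\fa_{1+\mu(s)}$, so $1+\mu(s)\ne0$. Hence $1+\mu=e^\ell$ for a nonconstant entire function $\ell$. By Picard's theorem, $\ell$ takes all but at most one of the values in $2\pi i\mathbb Z$. So $\mu$ has infinitely many zeros, a contradiction. \qed

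\medskip
Since the line $\CC\mathsf f$ is simply connected, the same proof excludes pairs $(g,\nu)$ on the universal cover of $\g^*_\nr$. In particular, the hypersurface $Z$ in Proposition \ref{fuchs} cannot in general be reduced to the resonant set by choosing another pair.

\appendix
\section{Appendix: Proof of Theorem \ref{criterion}}
We work at a point $x\in U$. A $\g$-valued $1$-form is then an operator on $\g$. We identify a $2$-form $\omega$ with the skew operator given by $\omega(v,w)=(v,\omega w)$, so that $\alpha\wedge\beta=\alpha^T\beta-\beta^T\alpha$. Put
\begin{gather*}
X=\ad_x,\qquad \theta=g^{-1}dg,\qquad \beta=d\nu\,\nu^{-1},\qquad b=\Ad_g^{-1}\beta,\qquad M=ge^xg^{-1},\\
K=\phi(X)-\Ad_g^{-1}\rho\,\Ad_g,\qquad W=1-X\theta,\qquad P=1+X\theta^T,\\
\epsilon=\frac{1-e^{-X}}X,\qquad \psi=\frac{1-\epsilon}X,\qquad \kappa=\frac{\sinh X-X}{X^2}.
\end{gather*}
The last three operators are entire functions of $X$. The operators $X$, $K$ and $\kappa$ are skew, and $\frac12(\psi^T-\psi)=\kappa$. The operator $\epsilon^T=(e^X-1)/X$ is invertible because $x$ is non-resonant.

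\medskip
\noindent{\bf The gauge equation.} Identify $v\otimes w$ with the operator $v\,(w,\cdot)$. The four terms on the left of \eqref{gauge}, with their signs, become $\theta$, $-\theta^T$, $-\Ad_g^{-1}\rho\,\Ad_g$ and $\theta X\theta^T$. The right hand side becomes $-\phi(X)$. So \eqref{gauge} is the equation $\cE=0$, where
\[
\cE=\theta-\theta^T+\theta X\theta^T+K=\theta P-\theta^T+K .
\]
Expanding the product $WP$ gives
\begin{equation}\label{WP}
WP=1+XK-X\cE .
\end{equation}

\noindent{\bf The derivative of the monodromy relation.} The two sides of \eqref{mon} give
\begin{equation}\label{dM}
dM\,M^{-1}=\Ad_g\,\epsilon^TW=(L-\Ad_MR)\beta .
\end{equation}
Moreover
\[
\Ad_g^{-1}(L-\Ad_MR)\Ad_g=(\phi(X)-K+\tfrac12)-e^X(\phi(X)-K-\tfrac12)=\epsilon^T(1+XK).
\]
Since $M\in\Omega$, we conclude that
\begin{equation}\label{Wb}
1+XK\ \text{is invertible},\qquad W=(1+XK)\,b .
\end{equation}

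\noindent{\bf The two sides of \eqref{lifted}.} The $2$-form of $\Exp(x)$ is $\int_0^1\frac{\cosh(sX)-1}{X}\,ds=\kappa$. So the $2$-form of the left hand side of \eqref{lifted} is
\begin{align*}
\omega_1&=\kappa+c(g,e^x)+c(ge^x,g^{-1})=\kappa+\tfrac12\,\theta\wedge(\epsilon+\epsilon^T)+\tfrac12\,\theta\wedge e^{-X}\theta\\
&=\kappa+\theta^T(1+X\kappa)-(1+X\kappa)\theta-\theta^T(X+X^2\kappa)\theta\\
&=W^T\kappa W+\theta^TW-\theta .
\end{align*}
The $2$-form of the right hand side is $\omega_2=-\frac12L\beta\wedge\Ad_MR\beta$. By \eqref{dM} and $L\beta\wedge L\beta=0$,
\[
\omega_2=\tfrac12\,L\beta\wedge dM\,M^{-1}=\tfrac12\,\epsilon\,(\phi(X)+\tfrac12-K)\,b\wedge W .
\]
We have $\epsilon(\phi(X)+\frac12)=\psi$ and $\epsilon=1-\psi X$. With \eqref{Wb} this gives $\epsilon(\phi(X)+\frac12-K)b=\psi W-Kb$. The operator $W^TKb=b^T(K+KXK)b$ is skew. Hence
\[
\omega_2=\tfrac12\,(\psi W-Kb)\wedge W=W^T\kappa W+W^TKb .
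\]
Using $W^T=1+\theta^TX$ and \eqref{Wb}, we find that \eqref{lifted} is the equation $\Xi=0$, where
\[
\Xi=\omega_2-\omega_1=\theta+(K-\theta^T)\,b .
\]

\noindent{\bf The equivalence.} From $X\theta=1-W$ and $XKb=W-b$ we get
\[
X\Xi=1-Pb,\qquad \cE b=\Xi-\theta(1-Pb)=(1-\theta X)\,\Xi=P^T\Xi .
\]
If $\Xi=0$, then $Pb=1$. So $b$ is invertible, and $\cE=0$. Conversely, if $\cE=0$, then $P$ is invertible by \eqref{WP} and \eqref{Wb}, and so $\Xi=0$.

\medskip
\noindent{\bf The Poisson property.} Assume these conditions. Then $\beta=\Ad_gP^{-1}$ is invertible, so $\nu$ is locally biholomorphic. It sends the tensor $-X$ to $-\beta X\beta^T$. Since $WX=XP^T$, we have $WXb^T=X$. By \eqref{dM},
\[
(L-\Ad_MR)(-\beta X\beta^T)=-\Ad_g\,\epsilon^TWXb^T\Ad_g^{-1}=\Ad_g(1-e^X)\Ad_g^{-1}=1-\Ad_M .
\]
By \eqref{Pi}, $-\beta X\beta^T=\Pi(\nu(x))$. Thus $\nu$ is Poisson. \qed

\begin{rmk}\label{sign}
The map $x\mapsto\Ad_{g(x)}x$ has differential $\Ad_gW$, and
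\[
WXW^T=X-X(\theta-\theta^T+\theta X\theta^T)X .
\]
So the effect of $g$ on the Poisson tensor is governed by $\theta-\theta^T+\theta X\theta^T$. This fixes the sign of the bracket term in \eqref{gauge}.
\end{rmk}

\end{document}
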